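\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\vk}{\varkappa}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{On isospectral anharmonic oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all pairs of Schr\"odinger equations with polynomial potentials whose spectra agree up to finitely many points, for arbitrary decay conditions in Stokes sectors. In particular, a real polynomial potential is determined by its spectrum on the line up to a translation, a reflection and one Darboux transformation. We also find all polynomial oscillators with infinitely many real eigenvalues.
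\end{abstract}

\maketitle

\section{Introduction}
This paper is about the eigenvalue problems
\begin{equation}\label{main}
-y''(x)+V(x)y(x)=\la y(x),
\end{equation}
where $V$ is a polynomial of degree $d\ge3$ and $y$ decays in two given non-adjacent Stokes sectors. They include the self-adjoint anharmonic oscillators and the $PT$-symmetric oscillators of \cite{BB1} with polynomial potentials.

Different problems may have almost the same spectrum. The identity conjectured by Eremenko and Gabrielov \cite{EG} and proved by Mukhin and Tarasov \cite{MT} concerns the elementary eigenfunctions of the quartic oscillator of \cite{BB2}. These eigenfunctions define a Darboux transformation to another quartic oscillator. The bispectral dual equation of \cite{MT} is, after a change of variable, the equation behind a second coincidence of spectra, found in \cite{BG}. We show that these two mechanisms account for all coincidences, in all degrees.

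Our main result is Theorem \ref{thm}. Suppose that the eigenvalues of two problems agree along some infinite sequence of indices, up to a fixed shift of the index and an error smaller than every power of the index. Then, up to substitutions $x\mapsto\pm x+c$, one of the following holds:
\begin{itemize}
\item the two problems are the same;
\item the potentials are $U^2\pm JU'+E$, where $U$ is a polynomial, $J$ is a positive integer, and either $J=1$ or $\deg U=2$;
\item up to a common rescaling and a common additive constant, they form one of the quartic pairs \eqref{pair1}, \eqref{pair2}.
\end{itemize}
This solves the uniqueness problem for real polynomial potentials on the line, see Corollary \ref{line}. At most two of them, up to translation and reflection, share a spectrum. Only one does if $d\le6$ or $d\equiv2\pmod4$. The theorem also shows that a real spectrum forces an antilinear symmetry, up to a Darboux transformation, see Corollary \ref{real}.

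Among non-polynomial potentials the isospectral sets are infinite-dimensional already for the harmonic oscillator, see \cite{McT}. Semiclassical uniqueness theorems, such as \cite{CdV}, use the spectra for all small values of the Planck constant. The closest earlier work we know is that of Shin \cite{Sh}. He computed the first terms in the asymptotics of the eigenvalues. From them he obtained inverse results and a criterion for reality when $d$ is coprime to the number $\ell$ of sectors between the two given ones. In the self-adjoint case $\ell=d/2$, and those terms miss about half of the coefficients of $V$.

The missing information is stored in the divergence of the asymptotic series. That the divergence of one WKB period is governed by the other periods is a principle of the exact WKB method, see \cite{V}, \cite{DDP}. We use it through the functional relations between Wronskians known as the $T$- and $Y$-systems, see \cite{DT}, \cite{M}, \cite{IMS}. The spectrum gives one row of the $Y$-system. Our key observation is that one row determines both the sum and the product of the two adjacent rows.

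\medskip

Section \ref{elem sec} lists the known coincidences. In Section \ref{wr sec} we expand the Wronskians for large $\la$, and in Section \ref{exact sec} we show that identities between these expansions are exact. Section \ref{Y sec} recovers the $Y$-system from the spectrum, and Section \ref{Darboux sec} recovers the potential from the $Y$-system. The quartic exception is computed in Section \ref{quartic sec}. The main theorem and its corollaries are in Section \ref{class sec}.

\section{Elementary coincidences}\label{elem sec}
Let $V=vx^d+\dots$ with $d\ge3$, and let $L=-\partial^2+V$. The {\it Stokes sectors} are the $d+2$ open sectors of opening $2\pi/(d+2)$ bisected by the rays on which $vx^{d+2}>0$. In each of them one solution of \eqref{main}, up to a factor, decays, and the others grow exponentially, see \cite{Si}.

An {\it oscillator} is a polynomial $V$ together with an unordered pair of distinct non-adjacent Stokes sectors. Its {\it spectrum} is the set of $\la$ for which a nonzero solution of \eqref{main} decays in both sectors. Its {\it width} $\ell$ is the number of sectors between these two on the shorter side, so $1\le\ell\le d/2$.

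The substitution $x\mapsto\gamma x+c$ gives an oscillator with potential $\gamma^2V(\gamma x+c)$ and multiplies the spectrum by $\gamma^2$. If $\gamma=\pm1$, we call the two oscillators {\it congruent}.

Let $U$ be a polynomial of degree $d/2$, let $E\in\C$, and let $J$ be a positive integer. Assume that $J=1$ or $\deg U=2$. Two oscillators with the same sectors and with the potentials
\[
V=U^2-JU'+E,\qquad \tilde V=U^2+JU'+E
\]
are called {\it partners}. The case $J=1$ is the classical Darboux transformation. The case $\deg U=2$ is the quasi-exactly solvable quartic, see \cite{BB2}, \cite{EG}.

\begin{lem}\label{partner}
The spectra of partners differ by at most $J$ points.
\end{lem}
\begin{proof}
Let $h'=U$. The operator $e^hLe^{-h}=-\partial^2+2U\partial-(J-1)U'+E$ preserves the polynomials of degree less than $J$. So the kernel of $K=(\partial+U)^J$ is invariant under $L$, and $KL=\tilde LK$ for a second order operator $\tilde L$. The top three coefficients give $\tilde L=-\partial^2+\tilde V$. If $\la$ is not an eigenvalue of $L$ on $\ker K$, then $K$ is an isomorphism of the spaces of solutions, and it takes decaying solutions to decaying ones.
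\end{proof}

The other coincidences relate quartic oscillators of widths $2$ and $1$:
\begin{align}
V&=(x^2+b)^2+x, & \tilde V&=-x^4/4-bx^2,\qquad b\in\C,\label{pair1}\\
V&=x^4+3x, & \tilde V&=-x^4/4\pm2ix.\label{pair2}
\end{align}
For $V$ we take the sectors around the real half-axes. For $\tilde V$ we take those around the rays $\arg x=-\pi/6$ and $\arg x=-5\pi/6$. The pair \eqref{pair1} is due to Buslaev and Grecchi \cite{BG}, see also \cite{JM}. The pair \eqref{pair2} is due to Nanayakkara and Mathanaranjan \cite{NM}. We may add a common constant to $V$ and $\tilde V$, and apply to them two substitutions with the same value of $\gamma^2$. All pairs obtained in this way are called {\it exceptional}.

\begin{lem}\label{BG}
The spectra in \eqref{pair1} are equal. The spectra in \eqref{pair2} differ by at most one point.
\end{lem}
\begin{proof}
Let $V=(x^2+b)^2+2Jx$ with $J\in\{1/2,3/2\}$, and write $y=e^{-x^3/3-bx}f$. Then \eqref{main} becomes
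\[
-f''+2(x^2+b)f'+2(J+1)xf=\la f.
\]
At $\pm\infty$ a nonzero solution $f$ behaves either as a power of $x$ or as a power of $x$ times $e^{2x^3/3+2bx}$. Hence $\la$ is an eigenvalue if and only if $e^{-x}f$ is a Schwartz function for some nonzero solution $f$. By the Fourier transform $F(u)=\int_\R e^{-ux}f\,dx$, this holds if and only if the equation
\[
2uF''+2(1-J)F'=(u^2-2bu+\la)F
\]
has a nonzero Schwartz solution on the line $\re u=1$. This is the dual equation of \cite{MT}. Put $u=-z^2/2$ with $\operatorname{Im}z<0$, and $F=z^{J-1/2}\phi$. We obtain
\[
-\phi''+\Bigl(-\frac{z^4}4-bz^2+\frac{J^2-1/4}{z^2}\Bigr)\phi=\la\phi .
\]
The line becomes a curve asymptotic to the rays $\arg z=-\pi/4$ and $\arg z=-3\pi/4$, which lie in the two sectors of $\tilde V$. For $J=1/2$ this proves the first claim.

For $J=3/2$ and $b=0$ the new potential is $-z^4/4+2/z^2$. The function $\psi=ze^{\pm iz^3/6}$ solves \eqref{main} with the potential $-z^4/4\pm2iz$ and $\la=0$. The operator $\partial-\psi'/\psi$ intertwines the two equations and is invertible on solutions for $\la\ne0$.
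\end{proof}

\section{Wronskians at infinity}\label{wr sec}
Put $\mu=(d+2)/2d$, so that $1/2<\mu<1$. We regard $\la$ as a point of the Riemann surface of the logarithm. By a {\it series} we mean a formal sum
\[
c\log\la+\sum_{k\le d+2}c_k\la^{k/2d},\qquad k\in\Z,
\]
taken modulo $2\pi i\Z$. We write $f\approx w$ in a sector if, in each closed subsector, $f$ has no large zeros and $\log f$ has the asymptotic expansion $w$.

Assume for the moment that $v>0$. By \cite[Theorem 6.1]{Si}, equation \eqref{main} has a solution $y(x,\la)$, entire in both variables, such that
\begin{equation}\label{Sib}
y=x^\nu e^{-h(x)}(1+o(1)),\qquad x\to\infty,\quad |\arg x|<\frac{3\pi}{d+2}.
\end{equation}
This holds uniformly in closed subsectors and for bounded $\la$. Here $h$ is the sum of the positive powers in the expansion of $\int\sqrt V\,dx$. Since $d\ge3$, neither $h$ nor $\nu$ depends on $\la$.

\begin{lem}\label{WKB}
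Let $s=-\la\to\infty$ with $|\arg s|<\pi$. Then $y(0,\la)\approx w$ for a series $w$ with the leading term $\sigma s^\mu$, where
\[
\sigma=v^{-1/d}\int_0^\infty\bigl(\sqrt{x^d+1}-x^{d/2}\bigr)dx>0.
\]
The ratio $y'/y$ equals $-s^{1/2}+O(s^{-1/2})$ locally uniformly in $x\in\C$. At $x=0$ it has a full expansion in powers of $s^{-1/2}$.
\end{lem}
\begin{proof}
Let $s$ be large and lie in a closed subsector. For $x\ge0$ put $Q=V+s$ and $r=(x^d+|s|)^{1/d}$. Then $|vx^d+s|\asymp r^d$ and $V-vx^d=O(r^{d-1})$, so $\re\sqrt Q\asymp r^{d/2}$. The equation $\eta'+\eta^2=Q$ has the formal solution $\sum\eta_k$ given by
\[
\eta_0=-\sqrt Q,\qquad 2\eta_0\eta_k=-\eta_{k-1}'-\sum_{0<i<k}\eta_i\eta_{k-i}.
\]
Since $\re\sqrt Q>0$ on the half-line, the Liouville--Green estimates \cite[Chapter 2]{F} give
\[
y'/y-\eta_0-\dots-\eta_{k-1}=O\bigl(r^{d/2-k(d+2)/2}\bigr),
\]
uniformly for $x\ge0$ and for bounded lower coefficients of $V$. Applying this at $x=0$ to the translates of $V$, we get the claims about $y'/y$.

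By \eqref{Sib},
\[
\log y(0,\la)=-\int_0^\infty\Bigl(\frac{y'}y+h'-\frac\nu{x+1}\Bigr)dx .
\]
Expand each $\eta_k$ in powers of $(V-vx^d)/(vx^d+s)=O(1/r)$. We get multiples of $x^a(vx^d+s)^{-b}$ with integer $a\ge0$ and $2b\in\Z$, finitely many of each weight $e=a-bd\le d/2$. A term of weight $e<-1$ integrates to a multiple of $s^{(e+1)/d}$, and a remainder $O(r^e)$ integrates to $O(|s|^{(e+1)/d})$.

For $e\ge-1$, the terms $h'$ and $\nu/(x+1)$ subtract the leading behaviour at infinity. This makes the integral converge, because $e-d<-1$. The result is a multiple of $s^{(e+1)/d}$ if $e>-1$, and a linear function of $\log s$ if $e=-1$. The weight $d/2$ gives $\sigma s^\mu$.
\end{proof}

Put $\om^j=e^{2\pi ij/(d+2)}$ for real $j$. An oscillator of width $\ell$ is in {\it standard position} if $V=(-1)^{\ell+1}vx^d+\dots$ with $v>0$, and its sectors are $S_{\pm(\ell+1)/2}$. Here $S_j$ is the Stokes sector containing $\om^j$, and $j\in\Z+(\ell+1)/2$. A rotation of $x$ brings any oscillator to standard position, and we now assume it.

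Take the solution \eqref{Sib} for the potential $\om^{2j}V(\om^jx)$. Let $y_j$ be a constant multiple of $y(\om^{-j}x,\om^{2j}\la)$. It solves \eqref{main} and decays in $S_j$. By \eqref{Sib}, the Wronskian $\Wr(y_j,y_{j+1})$ is a nonzero constant independent of $\la$. We choose the multiples so that it equals $1$. The solution $y_{j+d+2}$ is a constant multiple of $y_j$.

Let $\rho_j$ be the ray $\om^{2j}\la>0$. Away from this ray Lemma \ref{WKB} applies to $y_j$, and
\begin{equation}\label{kappa}
y_j'/y_j=\vk_j+O(\la^{-1/2}),\qquad \vk_j=-\om^{-j}(-\om^{2j}\la)^{1/2}.
\end{equation}

Define entire functions of $\la$ by
\[
W_m^n=\Wr(y_j,y_l),\quad m=l-j-1,\quad n=j+l;\qquad Y_m^n=W_{m-1}^nW_{m+1}^n .
\]
Thus $W^n_m$ is defined for $n\equiv m+\ell\pmod 2$, and $Y_m^n$ for the other parity. The spectrum is the zero set of $W_\ell^0$. We have $W_0^n=1$, the functions $W_d^n$ are nonzero constants, and $Y_0^n=Y_d^n=0$. The Pl\"ucker relation for $y_j,y_{j+1},y_l,y_{l+1}$ gives
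\begin{align}
W_m^{n-1}W_m^{n+1}&=1+Y_m^n, & 0\le m\le d,\label{T}\\
Y_m^{n-1}Y_m^{n+1}&=(1+Y_{m-1}^n)(1+Y_{m+1}^n), & 0<m<d.\label{Y}
\end{align}
The second line follows from the first. Each $Y_m^n$ is a cross-ratio of four solutions, so it does not depend on their normalization.

Put $\theta=\mu\arg\la$. Let $\Sigma_n$ be the sector $|\theta+\pi n/d|<\pi/2+\pi/d$. It is one full turn of the $\la$-plane.

\begin{prop}\label{exp}
For $0<m<d$ there are series $w_m^n$ and $p_m^n$ such that $W_m^n\approx w_m^n$ and $Y_m^n\approx p_m^n$ in $\Sigma_n$. The leading term of $p_m^n$ is
\[
\tau_m\,e^{\pi in/d}\la^\mu,\qquad \tau_m=4\sigma\cos\frac\pi d\,\sin\frac{\pi m}d>0.
\]
Moreover,
\begin{gather}
w_m^{n-1}+w_m^{n+1}=p_m^n,\label{formalT}\\
w_m^{n+2}(\la)=-w_m^n(e^{2\pi i}\la),\qquad p_m^{n+2}(\la)=-p_m^n(e^{2\pi i}\la).\label{turn}
\end{gather}
\end{prop}
\begin{proof}
Let $0\le m<d$ and $\phi=2\pi(m+1)/(d+2)$. Write $\arg\la=\psi-2\pi n/(d+2)$, and assume that $|\psi|<\min(\phi,2\pi-\phi)$. The principal arguments of $-\om^{2l}\la$ and $-\om^{2j}\la$ are $\psi+\phi-\pi$ and $\psi-\phi+\pi$. Hence $\vk_l=-\vk_j$, and at any fixed $x$,
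\begin{equation}\label{opp}
W_m^n=y_jy_l\,\bigl(2\vk_l+O(\la^{-1/2})\bigr).
\end{equation}
By Lemma \ref{WKB} at $x=0$, we get $W_m^n\approx w_m^n$ for these $\psi$. For $m>0$ the leading term of $w_m^n$ is
\[
2\sigma\cos(\mu\pi-\mu\phi)\,|\la|^\mu e^{i\mu\psi}=2\sigma\sin\frac{\pi m}d\,e^{\pi in/d}\la^\mu,
\]
and the range of $\psi$ contains $|\theta+\pi n/d|<2\pi/d$. Put $w_0^n=0$, $w_d^n=\log W_d^n$ and $p_m^n=w_{m-1}^n+w_{m+1}^n$. Then $p_m^n$ has the stated leading term.

Suppose that all the expansions hold for $|\theta+\pi n/d|<\delta$, where $\pi/d<\delta\le\pi/2$. Then $Y_m^n$ is exponentially large there. The formula $W_m^n=(1+Y_m^{n-1})/W_m^{n-2}$ gives an expansion of $W_m^n$ for
\[
2\pi/d-\delta<\theta+\pi n/d<\delta+\pi/d.
\]
This sector overlaps the old one, so the expansion is the same. The formula with $n+1$ and $n+2$ extends it on the other side. Repeating the step, we reach $\Sigma_n$. The same argument proves \eqref{formalT}.

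For $\pi/2<\theta+\pi n/d<\pi/2+\pi/d$ the function $Y_m^n$ is exponentially small. There $\la\in\Sigma_{n-1}$ and $e^{-2\pi i}\la\in\Sigma_{n+1}$. So \eqref{T} gives the first formula in \eqref{turn}. It also holds for $m=0$ and $m=d$, and the second formula follows.
\end{proof}

Let $\la_0,\la_1,\dots$ be the eigenvalues in the order of non-decreasing modulus.

\begin{lem}\label{BS}
We have $\la_k\sim-(2\pi k/\tau_\ell)^{1/\mu}$. For large $k$ the moduli $|\la_k|$ strictly increase, and $\log Y_\ell^{-1}(\la_k)=(2k+1)\pi i$ for a fixed branch of the logarithm near the ray $\arg\la=\pi$.
\end{lem}
Here and below the superscripts of $W$ and $Y$ are indices.
\begin{proof}
By Proposition \ref{exp}, the large zeros of $W_\ell^0$ lie in any given narrow sector around this ray. The ray lies in $\Sigma_{-1}\cap\Sigma_{-2}$, so by \eqref{T} they are the large zeros of $1+Y_\ell^{-1}$ in that sector. The derivative of $\log Y_\ell^{-1}$ with respect to $(-\la)^\mu$ tends to $i\tau_\ell$ there. So $\log Y_\ell^{-1}$ takes each large positive odd multiple of $\pi i$ exactly once, and $(-\la_{k+1})^\mu-(-\la_k)^\mu\to2\pi/\tau_\ell$.
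\end{proof}

\section{When a formal identity is exact}\label{exact sec}
We use two classical facts about Gevrey asymptotics, see \cite{L}.

The first is the Ramis--Sibuya theorem. Let finitely many sectors cover a punctured neighbourhood of $\zeta=0$. Suppose they carry bounded holomorphic functions whose differences on the overlaps are $O(\exp(-c|\zeta|^{-\kappa}))$ with $c>0$. Then these functions have a common asymptotic expansion of Gevrey order $1/\kappa$.

The second is Watson's lemma. A function with the zero expansion of Gevrey order $1/\kappa$ in a sector of opening greater than $\pi/\kappa$ vanishes identically.

Consider two oscillators of the same degree in standard position. We mark the objects related to the second one with a tilde.

\begin{lem}\label{Watson}
Let $F$ be a product of integer powers of functions $W_m^n$ and $\tilde W_m^n$, all with the same $n$. If $F\approx0$ in $\Sigma_n$, then $F$ is identically $1$.
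\end{lem}
\begin{proof}
Put $\zeta=\la^{-1/2d}$ and $\kappa=d+2$, so that $|\la|^\mu=|\zeta|^{-\kappa}$. The sector $\Sigma_n\cap\Sigma_{n+1}$ has opening $(\pi+\pi/d)/\kappa$ in $\zeta$. Let $g_m^n=\zeta^\kappa\la\partial_\la\log W_m^n$. By Watson's lemma, it is enough to show that the expansion of each $g_m^n$ in this sector has Gevrey order $1/\kappa$.

Let $\Lambda$ be the abelian group with generators $e_m^n$, indexed as the $W_m^n$, and with the relations
\[
e_0^n=e_d^n=0,\qquad e_m^{n-1}+e_m^{n+1}=e_{m-1}^n+e_{m+1}^n\quad(0<m<d).
\]
For every $q$, the generators with $0<m<d$ and $n\in\{q,q+1\}$ form a basis of $\Lambda$. In terms of $j$ and $l$, the relations say that $e_m^n=\varepsilon_{j+1}+\dots+\varepsilon_{l-1}$, where any $d$ consecutive $\varepsilon_i$ sum to zero. Hence $e_m^{n+2d}=e_m^n$.

Fix $e\in\Lambda$, write it in the $q$-th basis, and replace each $e_m^n$ with $g_m^n$. We get a function $f_q$, bounded for large $\la$ in closed subsectors of $\Sigma_q\cap\Sigma_{q+1}$. By \eqref{T}, the difference $f_q-f_{q-1}$ is an integer combination of the functions $\zeta^\kappa\la\partial_\la\log(1+1/Y_m^q)$. The overlap of the two sectors is $|\theta+\pi q/d|<\pi/2$. So the difference is $O(\exp(-c|\zeta|^{-\kappa}))$ in its closed subsectors.

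The function $W_m^{n+2(d+2)}$ is a constant multiple of $W_m^n$. Therefore the shift of $q$ by $2d(d+2)$ does not change $f_q$ as a function of $\la\in\C$, and it rotates the sector by $2\pi$ in the $\zeta$-plane. Thus the $f_q$ form a finite family to which the Ramis--Sibuya theorem applies. It remains to take $e=e_m^n$ and $q=n$.
\end{proof}

\section{What the spectrum determines}\label{Y sec}
We say that the spectra of two oscillators are {\it close} if there are an integer $r$ and an infinite set of indices $k$ along which $\tilde\la_{k+r}-\la_k$ decays faster than every power of $k$.

By Lemma \ref{BS}, such oscillators have the same degree, and their eigenvalues go to infinity in the same direction. After a common rotation and a congruence, both are in standard position.

\begin{prop}\label{rows}
Let two oscillators in standard position have close spectra, and let $\ell\ge\tilde\ell$. Then $p_\ell^n=\tilde p^{\,n}_{\tilde\ell}$ for all odd $n$, and one of the following holds.
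\begin{enumerate}
\item $\ell=\tilde\ell$, $v=\tilde v$, and $Y_1^n=\tilde Y_1^n$ for all $n$, possibly after replacing $\tilde V(x)$ with $\tilde V(-x)$ when $\ell=d/2$.
\item $d=4$, $\ell=2$ and $\tilde\ell=1$.
\end{enumerate}
\end{prop}
\begin{proof}
The derivative of $\log\tilde Y^{-1}_{\tilde\ell}$ is bounded near the ray $\arg\la=\pi$. By Lemma \ref{BS}, the difference $\log\tilde Y^{-1}_{\tilde\ell}-\log Y_\ell^{-1}-2\pi ir$ decays faster than every power along a subsequence of the $\la_k$. So its expansion is zero. By \eqref{turn} we get $p_\ell^n=\tilde p^{\,n}_{\tilde\ell}$ for all odd $n$, and in particular $\tau_\ell=\tilde\tau_{\tilde\ell}$. Lemma \ref{Watson} gives
\[
Y_\ell^n=\tilde Y_{\tilde\ell}^n\qquad\text{for all odd } n.
\]
If $\ell=\tilde\ell=1$, this is the first case. Let $\ell\ge2$, and let $n$ be even. By \eqref{Y},
\begin{equation}\label{sum}
(1+Y_{\ell-1}^n)(1+Y_{\ell+1}^n)=(1+\tilde Y_{\tilde\ell-1}^n)(1+\tilde Y_{\tilde\ell+1}^n).
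\end{equation}
By \eqref{formalT}, we have $p_{\ell-1}^n+p_{\ell+1}^n=p_\ell^{n-1}+p_\ell^{n+1}$. The same holds with tildes if $\tilde\ell\ge2$. If $\tilde\ell=1$, it becomes $\tilde p_2^{\,n}=\tilde p_1^{\,n-1}+\tilde p_1^{\,n+1}$. So Lemma \ref{Watson} gives
\begin{equation}\label{prod}
Y_{\ell-1}^nY_{\ell+1}^n=
\begin{cases}
\tilde Y_{\tilde\ell-1}^n\tilde Y_{\tilde\ell+1}^n,&\tilde\ell\ge2,\\
\tilde Y_2^n,&\tilde\ell=1.
\end{cases}
\end{equation}
Note that $\tau_{\ell-1}\le\tau_{\ell+1}$, with equality only for $\ell=d/2$.

\smallskip
Let $\tilde\ell\ge2$. By \eqref{sum} and \eqref{prod}, the pairs $\{Y_{\ell-1}^0,Y_{\ell+1}^0\}$ and $\{\tilde Y_{\tilde\ell-1}^0,\tilde Y_{\tilde\ell+1}^0\}$ have the same sum and the same product. So they are equal as unordered pairs of entire functions. Comparing the smaller rates of growth, we get $\tau_{\ell-1}=\tilde\tau_{\tilde\ell-1}$. The ratio
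\[
\frac{\tau_{\ell-1}}{\tau_\ell}=\cos\frac\pi d-\sin\frac\pi d\,\cot\frac{\pi\ell}d
\]
strictly increases with $\ell$. Hence $\ell=\tilde\ell$, $\sigma=\tilde\sigma$ and $v=\tilde v$.

If $\ell<d/2$, the rates of growth show that $Y_{\ell-1}^0=\tilde Y_{\ell-1}^0$. If $\ell=d/2$, the reflection $x\mapsto-x$ preserves standard position and shifts the numbers of the sectors by $(d+2)/2$. It exchanges the cross-ratios $\tilde Y_m^n$ and $\tilde Y_{d-m}^n$. So we may again assume that $Y_{\ell-1}^0=\tilde Y_{\ell-1}^0$. By \eqref{turn} and Lemma \ref{Watson}, the rows $m=\ell-1$ agree for all $n$. Since the rows $\ell$ and $\ell-1$ agree, \eqref{Y} shows that the rows $\ell-2,\dots,1$ agree as well.

\smallskip
Let $\tilde\ell=1$. Now \eqref{sum} and \eqref{prod} give $Y_{\ell+1}^n=-Y_{\ell-1}^n$. Hence $\ell=d/2$ and $\tilde Y_2^n=-(Y_{\ell-1}^n)^2$ for all even $n$. Substitute this in equation \eqref{Y} for $\tilde Y_2$, and use \eqref{Y} for $Y_{\ell-1}$. For odd $n$ we obtain
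\[
1+\tilde Y_3^n=(1+Y_\ell^n)(1+Y_{\ell-2}^n)^2 .
\]
Suppose that $\ell\ge3$. Take a ray in $\Sigma_n$ on which all these $Y$-functions decay exponentially. Their rates of decay are proportional to
\[
\tau_{\ell-2}<\tau_\ell=\tilde\tau_1<\tilde\tau_3 .
\]
So the term $2Y_{\ell-2}^n$ cannot cancel. Therefore $\ell=2$ and $d=4$.
\end{proof}

\section{When the cross-ratios coincide}\label{Darboux sec}
\begin{prop}\label{Darboux}
Let two oscillators in standard position have the same $d$, $\ell$ and $v$, and let $Y_1^n=\tilde Y_1^n$ for all $n$. Then, after a translation of $\tilde V$, they are equal or they are partners.
\end{prop}
\begin{proof}
Put $T_j=W_1^{2j}=\Wr(y_{j-1},y_{j+1})$. Then
\begin{equation}\label{three}
y_{j-1}+y_{j+1}=T_jy_j,\qquad T_jT_{j+1}=1+Y_1^{2j+1}.
\end{equation}

\smallskip
{\it Step 1: the ratios $R_j=\tilde T_j/T_j$ are rational.}
By \eqref{three}, $R_jR_{j+1}=1$. Let $r_j=\tilde w_1^{2j}-w_1^{2j}$. By \eqref{formalT}, $r_{j+1}=-r_j$. By \eqref{turn}, $r_{j+1}(\la)=-r_j(e^{2\pi i}\la)$. So $r_j$ contains only integer powers of $\la$ and a logarithm. It has no positive powers, because $\mu<1$. Thus $R_j=1/R_{j+1}$ has at most polynomial growth in closed subsectors of $\Sigma_{2j}$ and of $\Sigma_{2j+2}$. These cover all directions, so $R_j$ is rational. Write
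\[
R_j=A_j/A_{j+1},\qquad A_{j+2}=A_j,
\]
with coprime polynomials $A_j$ and $A_{j+1}$.

\smallskip
{\it Step 2: the translation.}
Away from $\rho_j$, Lemma \ref{WKB} gives
\[
\log\frac{\tilde y_j(0,\la)}{y_j(0,\la)}=\delta_j(\la)+O(\log|\la|),
\]
where $\delta_j$ is a finite sum of powers of $\la$ with exponents in $(0,\mu]$. Apply \eqref{opp} to both oscillators. For $m=0$ it gives $\delta_j+\delta_{j+1}=0$ between the rays $\rho_j$ and $\rho_{j+1}$. For $m=1$, together with Step 1, it gives $\delta_{j-1}+\delta_{j+1}=0$ near $\rho_j$. So $\delta_j$ equals $-\delta_{j+1}$ on one side of $\rho_j$ and $\delta_{j+1}$ on the other.

Hence $\delta_j$ changes sign after a full turn, and $\delta_j=c_j\vk_j$ with a constant $c_j$. Between $\rho_j$ and $\rho_{j+1}$ we have $\vk_{j+1}=-\vk_j$, so all $c_j$ equal one constant $c$. Replace $\tilde V(x)$ and $\tilde y_j(x)$ with $\tilde V(x-c)$ and $\tilde y_j(x-c)$. The Wronskians do not change. By \eqref{kappa}, the ratio $\tilde y_j/y_j$ is now bounded by a fixed power of $|\la|$, locally uniformly in $x$, in closed sectors which avoid $\rho_j$.

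\smallskip
{\it Step 3: the intertwining operator.}
By \eqref{three} and the equality $A_{j+1}\tilde T_j=A_jT_j$, there is a linear map $\Phi$ between the spaces of solutions such that $\Phi y_j=A_j\tilde y_j$ for all $j$. For any two independent solutions $y$, $z$ we have $\Phi=\alpha+\beta\partial$, where
\[
\alpha=\frac{z'\,\Phi y-y'\,\Phi z}{\Wr(y,z)},\qquad \beta=\frac{y\,\Phi z-z\,\Phi y}{\Wr(y,z)} .
\]
The choice $(y,z)=(y_j,y_{j+1})$ shows that $\alpha$ and $\beta$ are entire in $(x,\la)$. Now choose $(y,z)=(y_{j-1},y_{j+1})$. By \eqref{kappa}, \eqref{opp} and Step 2, the functions $\alpha$ and $\beta$ have polynomial growth in $\la$ within the angle $3\pi/(d+2)$ from $\rho_j$. These sectors cover the plane. So $\alpha=\sum\alpha_i(x)\la^i$ and $\beta=\sum\beta_i(x)\la^i$ are polynomials in $\la$.

The differential operator $K=\sum(\alpha_i+\beta_i\partial)L^i$ has entire coefficients, and
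\[
Ky_j=A_j\tilde y_j,\qquad \tilde LK=KL .
\]
Let $N$ be its order. The terms of order $N+1$ in the last equality show that the leading coefficient of $K$ is constant. We normalize $K=\partial^N+k_1\partial^{N-1}+\cdots$. The terms of order $N$ give
\begin{equation}\label{k1}
\tilde V=V+2k_1' .
\end{equation}
Between $\rho_j$ and $\rho_{j+1}$, formula \eqref{kappa} gives
\[
A_jA_{j+1}=\Wr(Ky_j,Ky_{j+1})\sim(\vk_j\vk_{j+1})^N=\la^N.
\]
So $N=\deg A_j+\deg A_{j+1}$. If $N=0$, then $\tilde V=V$. This is always so for odd $d$, since $R_{j+d+2}=1/R_j$ is then a constant multiple of $R_j$. From now on $d$ is even and $N>0$.

\smallskip
{\it Step 4: the kernel.}
Let $\la_*$ be a root of $A_j$ of multiplicity $e$. The functions $\partial_\la^iy_j(x,\la_*)$ with $i<e$ lie in $\ker K$ and form a Jordan chain of $L$. The chains for all roots of $A_j$ and of $A_{j+1}$ are independent, so they form a basis of $\ker K$.

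Since $A_j\tilde T_{j+1}=A_{j+1}T_{j+1}$, the polynomial $A_j$ divides $T_{j+1}$, and likewise $T_{j+3},T_{j+5},\dots$. By \eqref{three}, the solutions $y_j,y_{j+2},y_{j+4},\dots$ agree up to sign modulo $A_j$. Let $U=h'$ be the polynomial part of $\sqrt V$, with the sign for which $e^{-h}$ decays in $S_j$. By \eqref{Sib} and the Cauchy estimates in $\la$, the function $e^h\partial_\la^iy_j(x,\la_*)$ has polynomial growth in closed subsectors of the enlarged sectors around $S_j,S_{j+2},\dots$. These cover the plane, so it is a polynomial. The same applies to $A_{j+1}$ with $-h$ in place of $h$. Thus
\[
\ker K=e^{-h}P_1\oplus e^hP_2,
\]
where $P_1$ and $P_2$ are spaces of polynomials, of dimensions $N_1$ and $N_2$.

The Wronskian of $\ker K$ equals $e^{(N_2-N_1)h}$ times a polynomial of degree
\begin{equation}\label{deg}
\deg\Wr(P_1)+\deg\Wr(P_2)+N_1N_2\,d/2 .
\end{equation}
Indeed, let $K_1$ be the monic operator of order $N_1$ with kernel $e^{-h}P_1$. Then $\Wr(\ker K)=\Wr(e^{-h}P_1)\Wr(K_1e^hP_2)$. For a nonzero polynomial $f$, the function $e^{-h}K_1(e^hf)$ is rational of degree $\deg f+N_1d/2$. Applying this to a basis of $P_2$ with distinct degrees, we get \eqref{deg}.

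On the other hand, this Wronskian is $\exp(-\int k_1\,dx)$ and has no zeros. So all three terms in \eqref{deg} vanish. Changing the sign of $h$ if necessary, we get that $P_2=0$ and that $P_1$ is the space of polynomials of degree less than $N$. Then $k_1=NU$, and $\tilde V=V+2NU'$ by \eqref{k1}.

\smallskip
{\it Step 5: the potentials.}
The space $P_1$ is invariant under
\[
e^hLe^{-h}=-\partial^2+2U\partial+G,\qquad G=V-U^2+U' .
\]
If $N=1$, then $G$ is a constant. If $N\ge2$, apply the operator to $x^{N-1}$ and $x^{N-2}$. We get
\[
\deg\bigl(2(N-1)U+xG\bigr)\le1,\qquad \deg\bigl(2(N-2)U+xG\bigr)\le2 .
\]
Hence $\deg U=2$, and $G+(N-1)U'$ is a constant. In both cases $V=U^2-NU'+E$ and $\tilde V=U^2+NU'+E$.
\end{proof}

\section{When the widths differ}\label{quartic sec}
\begin{prop}\label{quartic}
Two quartic oscillators of widths $2$ and $1$ with close spectra form an exceptional pair.
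\end{prop}
\begin{proof}
Rescale and translate both oscillators so that
\[
V=x^4+ax^2+gx+c,\qquad \tilde V=-x^4/4+\tilde ax^2+\tilde gx+\tilde c,
\]
with the sectors of \eqref{pair1}. By Lemma \ref{BG}, these two forms have the same leading asymptotics of the eigenvalues. So the two substitutions have the same $\gamma^2$.

Let $D(\la)$ be the Wronskian of the two decaying solutions. By \eqref{formalT} and \eqref{turn}, we have $p_\ell^1(\la)=w_\ell^0(\la)-w_\ell^0(e^{2\pi i}\la)$ in standard position. So, by Proposition \ref{rows}, the expansions of $\log D$ and $\log\tilde D$ have the same coefficients at all non-integer powers of $\la$.

The function $-\partial_\la\log D$ is the integral of the diagonal Green function over a path $\Gamma$ joining the two sectors. We take $\Gamma=\R$ for $V$. For $\tilde V$ we take the union of the rays $\arg x=-3\pi/4$ and $\arg x=-\pi/4$, oriented from left to right. The standard WKB expansion of the Green function, cf. \cite{V}, \cite{BOW}, shows that the expansion of $-\partial_\la\log D$ as $\la\to-\infty$ is the termwise Laplace transform of the Wigner--Kirkwood series
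\[
Z(t)=\frac1{2\sqrt{\pi t}}\int_\Gamma e^{-tV}\Bigl(1-\frac{t^2}{12}V''+\frac{t^3}{1440}\bigl(7t\,V''^{\,2}-5V''''\bigr)+\cdots\Bigr)dx .
\]
The omitted terms have relative order $t^{9/2}$. Hence $2\sqrt\pi\,t^{3/4}Z(t)$ has the same coefficients at $t^{k/2}$, $k\in\Z_{\ge0}$, for the two oscillators.

For $V=vx^4+ax^2+gx+c$, put $M_k=\int_\Gamma x^ke^{-vx^4}dx$. The coefficients we need are
\begin{align*}
t^{1/2}&:\ -aM_2, & t&:\ \tfrac12a^2M_4-cM_0,\\
t^{3/2}&:\ \tfrac12g^2M_2+\cdots, & t^2&:\ -\tfrac12ag^2M_4+\cdots,
\end{align*}
where the dots do not depend on $g$. For $a=c=0$ we also need
\[
t^3:\ \Bigl(\frac{g^4}{24}-\frac{vg^2}2+\frac{7v^2}{10}\Bigr)M_4-\frac v{12}M_0 .
\]
For our two paths, $\tilde M_0=M_0$, $\tilde M_2=-2M_2$, $M_4=M_0/4$ and $\tilde M_4=-M_0$, and all these numbers are nonzero.

The first two coefficients give $\tilde a=-a/2$ and $\tilde c=c-a^2/4$. Adding a common constant, we make $\tilde c=0$. Then $a,c,\tilde a,\tilde c$ are as in \eqref{pair1} with $b=a/2$. By Lemma \ref{BG}, the values $g=1$, $\tilde g=0$ satisfy all the equations. Subtracting this solution from the next two equations, we get
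\[
g^2-1=-2\tilde g^2,\qquad a(g^2-1)=2a\tilde g^2 .
\]
Put $X=g^2-1$. If $X=0$, we have the pair \eqref{pair1}, up to a reflection. Otherwise $a=c=0$, and the coefficient of $t^3$ gives
\[
\frac{X^2}{96}-\frac{5X}{48}-\frac{11}{480}=-\frac{X^2}{96}+\frac X{16}-\frac{11}{480}.
\]
So $X=8$, $g=\pm3$ and $\tilde g=\pm2i$. This is the pair \eqref{pair2}, up to a reflection.
\end{proof}

\section{The classification}\label{class sec}
\begin{thm}\label{thm}
For two oscillators, of any degrees at least $3$ and of any widths, the following are equivalent.
\begin{enumerate}
\item Their spectra differ by a finite set.
\item Their spectra are close.
\item They are congruent, or one is congruent to a partner of the other, or they form an exceptional pair.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{BS}, (1) implies (2). By Propositions \ref{rows}, \ref{Darboux} and \ref{quartic}, (2) implies (3). By Lemmas \ref{partner} and \ref{BG}, (3) implies (1).
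\end{proof}

In particular, \eqref{pair1} and \eqref{pair2} give the only oscillators of width less than $d/2$ which share all but finitely many eigenvalues with a polynomial oscillator on the real line.

\begin{cor}\label{line}
Let $V$ and $\tilde V$ be real non-constant polynomials of even degree with positive leading coefficients. Let $\la_k$ and $\tilde\la_k$ be the eigenvalues of $-\partial^2+V$ and $-\partial^2+\tilde V$ in $L^2(\R)$, in increasing order. The following are equivalent.
\begin{enumerate}
\item $\la_k=\tilde\la_k$ for all $k$.
\item $\la_k=\tilde\la_k$ for infinitely many $k$.
\item After a substitution $x\mapsto\pm x+c$ in $\tilde V$ with $c\in\R$, either $\tilde V=V$, or
\[
V=U^2+U'+E,\qquad \tilde V=U^2-U'+E,
\]
where $E\in\R$ and $U$ is a real polynomial of even degree.
\end{enumerate}
At most two such potentials, up to translation and reflection, have a given spectrum. If the degree is at most $6$ or is congruent to $2$ modulo $4$, there is at most one.
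\end{cor}
\begin{proof}
Assume (2). The growth of the eigenvalues shows that the degrees are equal. In degree $2$ the claim is clear, so let $d\ge4$. Both widths equal $d/2$, so the pair is not exceptional. By Theorem \ref{thm}, the second oscillator is congruent to the first one or to a partner of it.

Partners have the same coefficients at $x^d$ and $x^{d-1}$, so $c$ is real. The polynomial $U$ is, up to sign, the polynomial part of $\sqrt V$. So $U$ is real and a partner is unique. If $\deg U=2$, the partners are reflections of each other. So we may assume that $J=1$.

The operators with the potentials $U^2\pm U'+E$ have the same eigenvalues other than $E$. An eigenfunction with eigenvalue $E$ must be proportional to $e^{\pm h}$, where $h'=U$. If $\deg U$ is even, neither function is in $L^2(\R)$, and the spectra are equal. If $\deg U$ is odd, exactly one is. Then the numbering is shifted by one, contrary to (2). This proves the equivalence and the remaining claims.
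\end{proof}

The simplest non-congruent pairs thus have degree $8$. An example is $(x^4+x)^2\pm(4x^3+1)$.

\begin{cor}\label{real}
Consider an oscillator whose potential $V$ has no term of degree $d-1$, which can be achieved by a translation. It has infinitely many real eigenvalues if and only if one of the two reflections $\iota(x)=\pm\bar x$ preserves its pair of sectors, and $\overline{V(\iota x)}$ is either $V$ or the potential of a partner. In this case all but finitely many eigenvalues are real.
\end{cor}
\begin{proof}
The oscillator with the potential $\overline{V(\bar x)}$ and the conjugate sectors has the same width and has the eigenvalues $\bar\la_k$. If infinitely many $\la_k$ are real, the two spectra are close. By Theorem \ref{thm}, the conjugate oscillator is congruent to the given one or to a partner of it. The congruence is $x\mapsto\pm x$, because none of these potentials has a term of degree $d-1$.

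Conversely, under the stated condition the spectrum is invariant under conjugation up to a finite set. The large eigenvalues have distinct moduli by Lemma \ref{BS}, so they are real.
\end{proof}

The first alternative in Corollary \ref{real} is $PT$-symmetry or reality of the potential. The second one gives polynomial instances of the potentials without $PT$-symmetry constructed in \cite{NY}. For coprime $d$ and $\ell$, Shin \cite{Sh} proved that infinitely many real eigenvalues force $PT$-symmetry up to a translation.

\end{document}
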